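# A sharp limit on reinforcement-learning control of ultracold quantum gases, and an agent that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reinforcement learning can keep the atom number of a cold-atom experiment high while the laboratory drifts, but it has not been known how well the best possible agent can do. In this theoretical work, we consider $d$ control parameters, a library $\Pi$ of candidate control policies, and a smooth, strongly concave response that may change arbitrarily on every shot. We construct an actor-critic agent whose total shortfall in log atom number over $T$ shots, relative to any policy in the library, is asymptotically at most $\sigma\sqrt{2\kappa dT\ln|\Pi|}$. Here $\sigma$ bounds the prediction error of the critic, including shot noise, and $\kappa$ is the ratio of the largest to the smallest curvature. We then prove that no agent has a better guarantee, even by a constant factor. This holds in every dimension when $\kappa=1$, including for environments unaffected by the agent, and for every $\kappa$ in the limit of high dimension.

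## I. Introduction

Machine learning is now a standard tool for preparing cold atoms. Regression models, trained on measured outcomes and then maximized, have tuned evaporation ramps, magneto-optical traps and complete cooling sequences [1–3]. These methods look for one good setting, which is not enough when the best setting moves with the laboratory environment.

Reinforcement learning (RL) instead learns a rule that maps sensor readings to settings. Milson *et al.* [4] treated a rubidium apparatus with thirty controls and thirty sensors as a contextual bandit. Over 160 evaluation runs, their actor-critic agent outperformed both a human-optimized setting and a regression-based agent. RL has also controlled a magneto-optical trap in real time [5] and cooled individual atoms [6]. These demonstrations leave two questions open. What can an agent guarantee in conditions it has not met before? How many atoms could a better agent save?

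Learning theory gives partial answers. For smooth, strongly concave responses, the shortfall against the best *fixed* setting is of order $d\sqrt T$, up to logarithms [7–9]. Liu *et al.* [10] extended this to settings that switch in time, and drift guarantees have been derived for qubit calibration [11]. When sensors are included, Akhavan *et al.* [12] found the optimal rate for responses that are Hölder continuous in the readings, and this rate approaches $T$ as sensors are added. Against an arbitrary library, the order $\sqrt{dT\ln|\Pi|}$ is attainable for linear responses [13], which have no interior peak. The general method for continuous actions [14] gives $T^{(d+2)/(d+4)}$ for smooth responses. A sharp constant was recently obtained for learning one fixed scalar parameter [15]. We know of no such constant for a library of policies acting on a peaked response.

In this paper, we determine that constant. With $H=\ln|\Pi|$, the smallest shortfall that can be guaranteed is

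$$
R^*\simeq\sigma\sqrt{2\kappa\,d\,T\,H},\tag{1}
$$

in the limits stated in Sec. III. The agent that attains Eq. (1) needs no model of how the response depends on the sensors, and no policy in its library has to be optimal. The library may contain the trained network and both baselines of Ref. [4]. The agent is assembled from known ingredients, and our main technical contribution is the pair of lower bounds showing that it is optimal. We report no measurements or simulations.

## II. Methods

### A. Model of the Apparatus

Let $\mathcal C\subset\mathbb R^d$ be a compact convex working region with the origin in its interior. The hardware accepts any setting in $\mathcal A$, the set of points within a fixed distance $r_0>0$ of $\mathcal C$. We write $D$ for the diameter of $\mathcal A$.

Before shot $t$, the sensors are read and each policy $\pi\in\Pi$ proposes a setting $\pi_t\in\mathcal C$. A critic supplies a function $V_t$ that predicts the outcome. The agent sees the proposals and the critic, chooses $a_t\in\mathcal A$, and measures the atom number $N_t$:

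$$
y_t=\log N_t=F_t(a_t)+\xi_t .
$$

The response $F_t$ is hidden from the agent. The response, the proposals and the critic are fixed before the agent's random choice on shot $t$, but may depend on all earlier shots. If they are all fixed before the first shot, we call the environment *decoupled*.

An environment is *admissible* if the following conditions hold on every shot.

1. On $\mathcal A$, the response is $\mu$-strongly concave and has an $L$-Lipschitz gradient, which vanishes at some point of $\mathcal A$. We set $\kappa=L/\mu$.
2. Given everything that precedes the measurement, $\xi_t$ has mean zero, variance at most $s^2$, and fourth moment at most $Q^4$.
3. On $\mathcal C$, the critic satisfies $|F_t-V_t|\le\omega$.

Here $s$ and $\omega$ may be any constants with $s^2+\omega^2\le\sigma^2$, and $Q\ge2\sigma$ is fixed.

Nothing is assumed about how $F_t$ changes, so the model allows unsensed drift. Known anisotropy can be removed by a linear change of the controls. In particular, a quadratic peak with a known Hessian has $\kappa=1$.

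We measure performance by the shortfall, or regret,

$$
R(\pi)=\mathbb E\sum_{t=1}^T\big[F_t(\pi_t)-F_t(a_t)\big].
$$

The minimax shortfall $R^*$ is the infimum over agents of the supremum of $R(\pi)$ over admissible environments and $\pi\in\Pi$. The proposals count as part of the environment, so this is a worst case over libraries of the given size. Agents know $T$, $H$, $\mathcal C$, $r_0$, $\mu$, $L$, $\sigma$ and $Q$.

### B. Reinforcement-Learning-Based Agent Design

The agent has a probe radius $\rho\in(0,r_0]$ and a tolerance $\varepsilon\in(0,1)$. From these we define

$$
\sigma_\rho=\sigma+LD\rho,\qquad 
\eta=\frac{(1-\varepsilon)^5\mu\rho^2}{d\sigma_\rho^2},\qquad 
\Lambda=\frac{\varepsilon\rho}{\eta dD}.\tag{2}
$$

The agent keeps a weight for each policy, starting from $w_1(\pi)=1/|\Pi|$. Each shot has three steps.

1. Form the mean proposal $m_t=\sum_\pi w_t(\pi)\pi_t$. Draw $u_t$ uniformly from the unit sphere and apply $a_t=m_t+\rho u_t$.
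2. Compute the residual $\delta_t=y_t-V_t(m_t)$, and clip it to $[-\Lambda,\Lambda]$ to obtain $\tilde\delta_t$.
3. Update the weights by

$$
w_{t+1}(\pi)=w_t(\pi)\,[1+X_t(\pi)],\qquad 
X_t(\pi)=\frac{\eta d}{\rho}\,\tilde\delta_t\,\langle u_t,\pi_t-m_t\rangle .\tag{3}
$$

Since $|X_t|\le\varepsilon$ and $\sum_\pi w_t(\pi)X_t(\pi)=0$, the weights stay positive and normalized. A policy gains weight when a probe toward its proposal yields more atoms than the critic expected.

The product of residual and probe is the policy-gradient signal used in Ref. [4], here in the spherical form of Flaxman *et al.* [16]. Equation (3) is the Prod rule [17], and the use of curvature to cancel its second-order error follows Refs. [18,19]. The closest bandit method is that of Liu *et al.* [10], which bounds this error by the full length of the gradient estimate. We need only its component along $\pi_t-m_t$, which is why Eq. (1) contains $\sqrt d$ rather than $d$.

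### C. Linear-Actor Agent Design

Equation (3) takes $O(d|\Pi|)$ operations per shot, which is too many for a finely discretized family of actors. For linear actors there is a cheaper rule. Let $\phi_t\in\mathbb R^p$, with $0<|\phi_t|\le1$, be features available before shot $t$, such as the last hidden layer of a trained network.

Starting from the $d\times p$ matrix $K_1=0$ and from $A_0=I$, let $m_t$ be the Euclidean projection of $K_t\phi_t$ onto $\mathcal C$. Probe as before, set $g_t=(d/\rho)\delta_tu_t$, and update

$$
\begin{aligned}
K_t'&=K_t+\frac{(m_t-K_t\phi_t)\,\phi_t^{\mathsf T}A_{t-1}^{-1}}{\phi_t^{\mathsf T}A_{t-1}^{-1}\phi_t},\qquad 
A_t=A_{t-1}+\phi_t\phi_t^{\mathsf T},\\
K_{t+1}&=K_t'+\mu^{-1}g_t\phi_t^{\mathsf T}A_t^{-1}.
\end{aligned}\tag{4}
$$

This is an online Newton step [20] with a projection of the type used in Ref. [21]. It takes $O(p^2+dp)$ operations and one projection per shot.

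## III. Results

In all limits below, $d$, $\mu$, $L$, $\sigma$, $Q$, $\mathcal C$ and $r_0$ are held fixed.

### A. Reinforcement-Learning-Based Agent

Let $r_t(\pi)=F_t(\pi_t)-\mathbb E_uF_t(m_t+\rho u)$ be the shortfall on shot $t$, averaged over the probe direction only.

**Theorem 1.** *Define*

$$
b=\frac{\sqrt d\,(Q+\sigma_\rho)^4}{\rho\Lambda^3},\qquad c_\rho=\frac{L\rho^2}{2}+\frac{b^2}{2\varepsilon\mu}.
$$

*In every admissible environment and for every $\pi\in\Pi$, the agent of Sec. II B satisfies*

$$
R(\pi)\le Tc_\rho+H/\eta .\tag{5}
$$

*Moreover, for each $\pi$ and $z>0$, with probability at least $1-e^{-z}$,*

$$
\sum_{t\le n}r_t(\pi)\le nc_\rho+\frac{H+z/\varepsilon}{\eta}\quad\text{for all }n\le T.\tag{6}
$$

The proof is in Appendix A. For fixed $\varepsilon$ and small $\rho$, the threshold $\Lambda$ is of order $1/\rho$, so $b^2=O(\rho^4)$. We choose

$$
\rho^4=\frac{2d\sigma^2H}{\mu LT}.\tag{7}
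$$

The term in $b^2$ then contributes $O(H)$ to Eq. (5). Letting $H/T\to0$ and then $\varepsilon\to0$ gives

$$
R^*\le(1+o(1))\,\sigma\sqrt{2\kappa dTH}\tag{8}
$$

for every $d$ and $\kappa$. To leading order, half of this bound pays for probing and half for identifying a good policy.

Equation (6) addresses consistency, since it bounds the shortfall throughout a single run. If one policy is optimal on every shot, then all its $r_t$ are nonnegative. The number of shots with $r_t>\Delta$ is then at most the right-hand side of Eq. (6) divided by $\Delta$.

### B. Limits on Any Agent

The next result shows that the whole of Eq. (8), including the factor $\sqrt{2\kappa}$, is necessary.

**Theorem 2.** *Let $0<\varepsilon<1/13$, and suppose that*

$$
\kappa=1\qquad\text{or}\qquad d\ge4(\kappa/\varepsilon)^2\ln(2\kappa/\varepsilon).\tag{9}
$$

*If $H\ge4\varepsilon^{-3}\ln(e2^d/\varepsilon)$ and $H/T$ is sufficiently small, then*

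$$
R^*\ge(1-13\varepsilon)\,\sigma\sqrt{2\kappa dTH}.
$$

*This holds even when the noise is Gaussian and one policy is exactly optimal on every shot.*

The proof, in Appendices B and C, hides the peak at the end of a narrow ridge. The curvature is close to $\mu$ along the ridge and close to $L$ in almost all other directions, so searching is expensive while the possible gain is large. The agent must either forgo that gain or pay for information about the ridge. The product of these two prices is fixed.

The environment in Theorem 2 responds to earlier shots, whereas the apparatus of Ref. [4] was designed to avoid such coupling. For $\kappa=1$, decoupling does not lower the limit.

**Theorem 3.** *Let $\kappa=1$ and $T\to\infty$, with $(\ln T)^2\le H\le T/(\ln T)^3$. For every agent, there is an admissible decoupled environment and a policy $\pi\in\Pi$ with*

$$
R(\pi)\ge(1-o(1))\,\sigma\sqrt{2dTH}.
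$$

The proof is in Appendix D. Combining the three theorems gives the precise form of Eq. (1).

**Corollary.** *As $H\to\infty$ and $H/T\to0$, the ratio $R^*/(\sigma\sqrt{2\kappa dTH})$ tends to $1$ if $\kappa=1$, in every dimension. For $\kappa>1$, its limit points lie in $[1-13\varepsilon,1]$ whenever $\varepsilon<1/13$ satisfies Eq. (9). They therefore approach $1$ as $d/(\kappa^2\ln2\kappa)\to\infty$. For $\kappa=1$ and $H$ in the range of Theorem 3, the ratio also tends to $1$ when only decoupled environments are allowed.*

### C. Linear-Actor Agent

**Proposition 4.** *Let $K$ be a fixed matrix with $K\phi_t\in\mathcal C$ on every shot. In every admissible environment, the shortfall of the agent of Sec. II C against the policy $\pi_t=K\phi_t$ is at most*

$$
\frac\mu2\|K\|_F^2+\frac{TL\rho^2}{2}+\frac{d^2\sigma_\rho^2\,p\ln(1+T/p)}{2\mu\rho^2}.
$$

The proof, in Appendix E, is the standard Newton-step argument. With the best $\rho$, the leading term is $\sigma d\sqrt{\kappa pT\ln(1+T/p)}$. This is Eq. (1) with $H=\tfrac12dp\ln(1+T/p)$, the usual description length of $dp$ real parameters. We do not claim that the constant is optimal for this particular family.

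## IV. Discussion

The result of Ref. [4] is that one RL agent outperformed two baselines on one apparatus. Within the model of Sec. II A, the agent described here approaches the best of any library in every admissible environment. In the regimes covered by the Corollary, no other method has a better worst-case guarantee at leading order.

The analysis also suggests why accurate prediction need not give good control, as was observed for the regression-based agent in Ref. [4]. Maximizing a model with error $\omega$ guarantees only a shortfall of at most $2\omega$ on each shot. When the same model serves as a critic, its error acts as noise, and the shortfall per shot falls as $T^{-1/2}$ even if the model never improves.

To indicate the scale, take $d=30$, $T=10^4$ and $\kappa=1$. Take also $\sigma=0.1$ in $\log_{10}N$, the scatter reported for fixed settings in Ref. [4]. For a thousand candidate policies, Eq. (1) gives $0.02$ per shot, or about 5% of the atoms. For a linear actor with $p=31$, the leading term of Proposition 4 is $0.4$ per shot. These figures omit corrections that may be large at this $T$. They nonetheless suggest using a small library, prepared offline, when shots are scarce.

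The results have three main limitations. First, strong concavity is a hypothesis about a working region near the peak, and we have not tested it on an apparatus. Second, the agent needs bounds on the curvature and the noise. Third, the lower bounds are asymptotic and worst-case, and Eq. (9) requires far more than thirty controls when $\kappa>1$. Outside Eq. (9), and for decoupled environments with $\kappa>1$, we have only placed the limit between $\sigma\sqrt{2dTH}$ and $\sigma\sqrt{2\kappa dTH}$. Closing that gap, and testing the probe radius of Eq. (7) experimentally, are natural next steps.

## Appendix A: Performance of the Agent

Fix a shot and a policy. Condition on everything that precedes the draw of $u_t$, including $F_t$. Drop the index $t$, and write $\zeta=\pi_t-m$.

**Smoothing.** Let $\hat F(a)$ be the mean of $F$ over the ball of radius $\rho$ about $a\in\mathcal C$. This function is $\mu$-strongly concave. By the divergence theorem [16],

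$$
\nabla\hat F(m)=\frac d\rho\,\mathbb E[F(m+\rho u)u]=\frac d\rho\,\mathbb E[\delta u].\tag{A1}
$$

For any centre $a_0$, the function $F(a)+\frac L2|a-a_0|^2$ is convex. Its value at $a_0$ is therefore at most its mean over the ball about $a_0$, which is at most its mean over the sphere. With $k=d/(d+2)$, this gives

$$
F(\pi_t)\le\hat F(\pi_t)+\tfrac12kL\rho^2,\qquad 
\hat F(m)+\tfrac12kL\rho^2\le\mathbb E F(m+\rho u)+\tfrac12L\rho^2 .
$$

Combining these with the strong concavity of $\hat F$,

$$
r_t(\pi)\le\langle\nabla\hat F(m),\zeta\rangle-\tfrac12\mu|\zeta|^2+\tfrac12L\rho^2 .\tag{A2}
$$

**Moments of the update.** Condition 1 gives $|\nabla F|\le LD$ on $\mathcal A$, so $|F(m+\rho u)-V(m)|\le\omega+LD\rho$. Hence

$$
\mathbb E[\delta^2\mid u]\le\sigma_\rho^2,\qquad \mathbb E[\delta^4\mid u]\le(Q+\sigma_\rho)^4 .\tag{A3}
$$

We have $|\delta-\tilde\delta|\le\delta^4/\Lambda^3$ and $\mathbb E\langle u,\zeta\rangle^2=|\zeta|^2/d$. Equations (A1), (A3) and (2) then give

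$$
\mathbb EX\ge\eta\big[\langle\nabla\hat F(m),\zeta\rangle-b|\zeta|\big],\qquad 
\mathbb EX^2\le(1-\varepsilon)^5\eta\mu|\zeta|^2 .
$$

For $|x|\le\varepsilon$, Taylor's theorem gives $(1+x)^{-\varepsilon}\le1-\varepsilon x+\frac\varepsilon2(1-\varepsilon)^{-4}x^2$. Therefore

$$
\begin{aligned}
\mathbb E(1+X)^{-\varepsilon}
&\le\exp\!\Big\{-\varepsilon\eta\big[\langle\nabla\hat F(m),\zeta\rangle-b|\zeta|-\tfrac12(1-\varepsilon)\mu|\zeta|^2\big]\Big\}\\
&\le\exp\{-\varepsilon\eta\,[r_t(\pi)-c_\rho]\}.
\end{aligned}
$$

The last step uses Eq. (A2) and $b|\zeta|\le\frac12\varepsilon\mu|\zeta|^2+b^2/(2\varepsilon\mu)$.

**Summing over shots.** It follows that

$$
Z_n=\prod_{t\le n}[1+X_t(\pi)]^{-\varepsilon}\,e^{\varepsilon\eta[r_t(\pi)-c_\rho]}
$$

is a nonnegative supermartingale with $Z_0=1$. Since $\prod_{t\le n}[1+X_t(\pi)]=|\Pi|\,w_{n+1}(\pi)\le e^H$,

$$
\varepsilon^{-1}\ln Z_n\ge\eta\sum_{t\le n}[r_t(\pi)-c_\rho]-H .
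$$

Jensen's inequality gives $\mathbb E\ln Z_T\le0$, which proves Eq. (5). Ville's maximal inequality gives $\mathbb P(\sup_nZ_n\ge e^z)\le e^{-z}$, which proves Eq. (6). ∎

## Appendix B: Responses with a Hidden Ridge

Assume Eq. (9), and set

$$
\alpha=\varepsilon/\kappa,\qquad \beta=\frac{L-\mu}{1+\alpha},\qquad L'=\mu+\beta .
$$

Then $L/(1+\varepsilon)\le L'\le L$. For a length $\ell>0$, let $\chi(q)$ equal $0$ for $q\le0$, $q^2/2$ for $0\le q\le\ell$, and $\ell q-\ell^2/2$ for $q\ge\ell$. For each direction $v\in\mathcal S=\{\pm d^{-1/2}\}^d$, define

$$
F^v(a)=-\tfrac12L'|a|^2+\psi_v(a),\qquad 
\psi_v(a)=\mu\ell\langle v,a\rangle+\beta\,\chi\big(\langle v,a\rangle-\alpha|a|\big).
$$

For $\kappa=1$, this is the quadratic family used by Shamir [7].

**Lemma.**

(i) *$F^v$ is $\mu$-strongly concave with an $L$-Lipschitz gradient, and $|\psi_v(a)|\le L\ell|a|$.*

(ii) *Its maximizer is $\ell'v$, where $\ell'\in(0,\ell]$ does not depend on $v$. Its maximum is at least $\mu\ell^2/[2(1+2\varepsilon)]$.*

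(iii) *For $v$ uniform on $\mathcal S$ and any $a$, we have $\mathbb E\big[\psi_v(a)-\mu\ell\langle v,a\rangle\big]^2\le\varepsilon^2\mu^2\ell^2|a|^2/d$.*

*Proof.* If $\kappa=1$, then $\beta=0$ and all three claims are immediate. Otherwise, write $q=\langle v,a\rangle-\alpha|a|$ and $\hat a=a/|a|$.

(i) Almost everywhere,

$$
\nabla^2[\chi(q)]=\chi''(q)\,(v-\alpha\hat a)(v-\alpha\hat a)^{\mathsf T}-\frac{\alpha\chi'(q)}{|a|}\,(I-\hat a\hat a^{\mathsf T}).
$$

This vanishes where $q<0$. Where $q>0$, we have $\langle v,\hat a\rangle>\alpha$, so $|v-\alpha\hat a|\le1$. We also have $0\le\chi''\le1$ and $0\le\chi'(q)\le|a|$. The eigenvalues of this matrix thus lie in $[-\alpha,1]$, and those of $-\nabla^2F^v$ lie in $[L'-\beta,L'+\alpha\beta]=[\mu,L]$.

The gradient is continuous everywhere and locally Lipschitz away from the origin, so these bounds give the curvature claims. The bound on $\psi_v$ follows from $0\le\chi(q)\le\ell q_+\le\ell|a|$.

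(ii) For $0\le r\le\ell$, we have $F^v(rv)=\mu\ell r-\mu'r^2/2$, where

$$
\mu'=\mu+\beta(2\alpha-\alpha^2)\in[\mu,(1+2\varepsilon)\mu].
$$

On this ray the gradient is parallel to $v$, so it vanishes at $r=\ell'=\mu\ell/\mu'$. The value there is $\mu^2\ell^2/(2\mu')$.

(iii) Hoeffding's inequality gives $\mathbb P(\langle v,\hat a\rangle>x)\le e^{-dx^2/2}$ for $x\ge0$. Hence

$$
\mathbb E(\langle v,\hat a\rangle-\alpha)_+^2\le\int_0^\infty2x\,e^{-d(\alpha+x)^2/2}\,dx\le\frac2d\,e^{-d\alpha^2/2}.
$$

The expectation in (iii) is therefore at most $2\kappa^2e^{-d\alpha^2/2}\mu^2\ell^2|a|^2/d$. By Eq. (9), $2\kappa^2e^{-d\alpha^2/2}\le\varepsilon^2$. ∎

## Appendix C: The General Limit

We prove Theorem 2. Use Gaussian noise with $s=(1-\varepsilon)\sigma$, and set

$$
\tau=\varepsilon2^{-d},\qquad M=\lceil(e/\tau)^{1/\varepsilon}\rceil,\qquad h=\ln M,\qquad S=\lfloor H/h\rfloor .
$$

The hypothesis on $H$ gives

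$$
S\ge\varepsilon^{-2},\qquad (1-\varepsilon^2)H\le Sh\le H,\qquad \ln(e/\tau)\le\varepsilon h .\tag{C1}
$$

### 1. The environment

Label the policies by strings of $S$ digits in $\{1,\dots,M\}$, repeating labels if $|\Pi|>M^S$. Choose a label uniformly at random and call its policy the true one.

The environment works through the digits in order. Let $n$ be the number of shots remaining, and let $k$ be the number of digits remaining, including the current one. Let $p$ be the posterior distribution of the current true digit, given past settings, outcomes and the disclosures described next.

Before each shot, as long as some value $i$ has $p(i)>\tau$, the environment *tests* that value by disclosing whether the digit equals $i$. If it does, the next digit becomes current, with uniform $p$. If it does not, $p$ is conditioned accordingly. There are at most $MS$ tests in total. We let the agent see them, which can only help it.

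Once every $p(i)\le\tau$, the digit values are divided into $2^d$ groups, indexed by $v\in\mathcal S$. This balancing of posterior mass is borrowed from feedback coding [22]. Adding each value in turn to the lightest group keeps all group masses within $\tau$ of one another. The posterior law $P$ of the true group thus satisfies

$$
(1-\varepsilon)2^{-d}\le P(v)\le(1+\varepsilon)2^{-d}.\tag{C2}
$$

A policy whose current digit lies in group $v$ proposes $\ell'v$. The response is $F^v$ for the true group, so the true policy is optimal. The critic is $V(a)=-L'|a|^2/2$. The length $\ell$ depends only on $n$ and $k$, and is chosen below.

If the digits run out, then $F=V=-\mu|a|^2/2$ and every policy proposes $0$. The shortfall on such shots is nonnegative.

### 2. The price of information

Condition on the history and on the chosen setting $a$. Equation (C2) gives $|\mathbb E_P\langle v,a\rangle|\le\varepsilon|a|$. Together with part (iii) of the Lemma, this yields

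$$
\mathbb E_P\psi_v(a)\le3\varepsilon\mu\ell|a|\le\tfrac32\varepsilon\big(\mu\ell^2+L|a|^2\big).
$$

By part (ii), the expected shortfall $\bar r$ on this shot therefore obeys

$$
\bar r\ge(1-5\varepsilon)\big(\tfrac12\mu\ell^2+\tfrac12L|a|^2\big).
$$

Let $\mathcal I$ be the mutual information between the outcome and the current digit. It is at most the mean relative entropy of the outcome law with respect to any fixed law. We take the fixed law to be Gaussian, with mean $-L'|a|^2/2$ and variance $s^2$. Part (iii) and Eq. (C2) then give

$$
\mathcal I\le\frac{\mathbb E_P\psi_v(a)^2}{2s^2}\le(1+\varepsilon)^3\frac{\mu^2\ell^2|a|^2}{2ds^2}.
$$

Eliminating $|a|^2$ and writing $c=\mu\ell^2/2$, we obtain

$$
\bar r\ge(1-8\varepsilon)\Big(c+\frac{\kappa ds^2}{2c}\,\mathcal I\Big).\tag{C3}
$$

### 3. A potential function

Set $B=\sqrt{2\kappa ds^2h}$, $n_0=\varepsilon^2T$, and $k_0=\varepsilon^2S\ge1$. At integers, define

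$$
f(n)=\sqrt{n+n_0}-\sqrt{n_0},\qquad \gamma(k)=\sqrt{k+k_0}-\sqrt{k_0},
$$

and interpolate $\gamma$ linearly between integers. Let $E\in[0,h]$ be the entropy of $p$, and define

$$
\Phi=B\,f(n)\,\gamma(k-1+E/h),
$$

with $\Phi=0$ when $k=0$. For given $n$ and $k$, this potential is affine in $E$. It does not change when a resolved digit is replaced by a fresh one. It ends at zero, and it starts at

$$
\Phi_0=Bf(T)\gamma(S)\ge(1-2\varepsilon)B\sqrt{TS}.\tag{C4}
$$

*Effect of a shot.* The expected entropy falls by $\mathcal I$, so the expected decrease of $\Phi$ is at most

$$
B\,[f(n)-f(n-1)]\,\gamma(k)+B\,f(n-1)\,[\gamma(k)-\gamma(k-1)]\,\mathcal I/h .
$$

Put $x=\sqrt{n-1+n_0}$ and $x'=\sqrt{k-1+k_0}$. The two increments are at most $1/(2x)$ and $1/(2x')$, respectively. Also $f(n-1)\le x$, and $\gamma(k)\le x'$ because $k_0\ge1$. The expected decrease is therefore at most

$$
\frac{Bx'}{2x}+\frac{Bx}{2hx'}\,\mathcal I .
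$$

We now choose $\ell$ so that $c=Bx'/(2x)$. This expression is then exactly the bracket in Eq. (C3). Each shot thus costs at least $1-8\varepsilon$ times the expected decrease of $\Phi$ that it produces.

*Effect of a test.* Testing a value of posterior mass $w>\tau$ lowers the expected entropy by the binary entropy of $w$. This is at most $w\ln(e/\tau)\le\varepsilon hw$.

The number $w$ is also the conditional probability that the test resolves the digit. Each digit is resolved at most once, so the expected sum of $w$ over all tests of one digit is at most $1$. All tests together therefore lower $\Phi$, in expectation, by at most

$$
\varepsilon Bf(T)\sum_{k=1}^S[\gamma(k)-\gamma(k-1)]=\varepsilon\Phi_0 .
$$

*Conclusion.* Averaged over the true label, the total shortfall is at least $(1-8\varepsilon)(1-\varepsilon)\Phi_0$. By Eqs. (C1) and (C4), this is at least $(1-13\varepsilon)\sigma\sqrt{2\kappa dTH}$. Some fixed label gives a shortfall at least as large as the average.

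It remains to check admissibility. Our choice of $\ell$ satisfies

$$
\mu^2\ell^4=B^2x'^2/x^2\le\frac{4\kappa ds^2H}{\varepsilon^2T}.
$$

For small $H/T$, the proposals and the peak therefore lie in $\mathcal C$. The critic's error is at most $L\ell D$, which is then below $\sqrt{\sigma^2-s^2}$. ∎

## Appendix D: The Limit in a Decoupled Environment

We prove Theorem 3. The construction continually magnifies a hidden vector, so that its finer digits keep becoming relevant. The same mechanism underlies data-rate theorems in control [23].

### 1. The environment

Fix $0<\varepsilon<1/10$, and set

$$
\begin{gathered}
s=(1-\varepsilon)\sigma,\qquad \lambda=e^\varepsilon,\qquad S=\Big\lfloor\frac{(1-\varepsilon)H}{d\varepsilon}\Big\rfloor,\qquad n=\lfloor T/S\rfloor,\\
\nu=\varepsilon^3n,\qquad W=\frac{s}{\mu\sqrt\nu}.
\end{gathered}
$$

We use $S$ blocks of $n$ shots. On any leftover shots, $F=V=-\mu|a|^2/2$ and all proposals are $0$.

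Draw $U,\theta_1,\dots,\theta_S\sim\mathcal N(0,WI)$ and $c_1,\dots,c_S\sim\mathcal N(0,s^2/\nu)$, all independently. Throughout block $k$, the sensor reading and the response are

$$
x_k=\lambda^kU-\theta_k,\qquad F(a)=c_k+\mu\langle\theta_k,a\rangle-\tfrac12\mu|a|^2 .
$$

The noise is $\mathcal N(0,s^2)$, and the critic is $V(a)=-\mu|a|^2/2$.

Take a $\lambda^{-S}T^{-1}$-net of the unit ball with at most $(3T\lambda^S)^d$ points. This number is at most $e^H$ for large $T$, because $H\ge(\ln T)^2$. The policy labelled by a net point $q$ proposes the projection of $\lambda^kq-x_k$ onto $\mathcal C$. We repeat policies to fill the library.

### 2. The shortfall against the peak

Let $\bar a_k$ be the mean setting in block $k$, and let $E_k=\sum|a_t-\bar a_k|^2$, summed over that block. The block's shortfall against the peak $\theta_k$ is

$$
\tfrac12\mu\big(E_k+n|\bar a_k-\theta_k|^2\big).\tag{D1}
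$$

The reading $x_k$ is a Gaussian observation of $U$. Given $x_k$, each outcome equals $c_k+\mu\lambda^k\langle U,a_t\rangle+\xi_t$ plus known terms. The agent's choices contribute no further dependence on the unknowns to the likelihood. The posterior of $U$ is therefore Gaussian.

After integrating out $c_k$, block $k$ increases the precision matrix of $U$ by

$$
\lambda^{2k}\Big[\frac IW+\frac{\mu^2}{s^2}\Big(\sum a_ta_t^{\mathsf T}-\frac{n^2}{n+\nu}\,\bar a_k\bar a_k^{\mathsf T}\Big)\Big].
$$

Let $J_k$ be the trace of the posterior precision of $\theta_k=\lambda^kU-x_k$ at the end of block $k$, and put $J_0=d/W$. Then

$$
J_k\le\lambda^{-2}J_{k-1}+\frac dW+\frac{\mu^2}{s^2}\big(E_k+\nu|\bar a_k|^2\big).\tag{D2}
$$

Write $\bar J$, $\bar E$ and $\Delta$ for the averages over blocks of $\mathbb EJ_k$, $\mathbb EE_k$ and $\mathbb E|\bar a_k-\theta_k|^2$.

The vector $\bar a_k$ is known at the end of the block. Its conditional mean squared error is thus at least the trace of the posterior covariance, which is at least $d^2/J_k$. Jensen's inequality gives $\bar J\ge d^2/\Delta$.

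We next average Eq. (D2), using $|\bar a_k|^2\le2|\bar a_k-\theta_k|^2+2|\theta_k|^2$, to find

$$
(1-\lambda^{-2})\frac{d^2}{\Delta}\le\frac{2d}{W}+\frac{\mu^2}{s^2}\big(\bar E+2\nu\Delta+2\nu dW\big).
$$

Substituting this bound on $\bar E$ into Eq. (D1), the mean shortfall per block is at least

$$
\begin{aligned}
&\frac{s^2d^2(1-\lambda^{-2})}{2\mu\Delta}+\frac\mu2(n-2\nu)\Delta-2sd\sqrt\nu\\
&\qquad\ge sd\sqrt{(1-\lambda^{-2})(n-2\nu)}-2sd\sqrt\nu\\
&\qquad\ge(1-3\varepsilon)\,sd\sqrt{2\varepsilon n}.
\end{aligned}
$$

The last step uses $1-e^{-2\varepsilon}\ge2\varepsilon(1-\varepsilon)$. Since $Sn=(1-o(1))T$ and $Sd\varepsilon=(1-\varepsilon-o(1))H$, the total over all blocks is at least

$$
(1-5\varepsilon-o(1))\,\sigma\sqrt{2dTH}.\tag{D3}
$$

### 3. Admissibility

Choose a constant $\zeta>0$ such that $\mathcal C$ contains the ball of radius $\zeta$ about the origin, and $\zeta(1+\mu D)\le\sqrt{\sigma^2-s^2}$. Let $\mathcal G$ be the event that $|U|\le1$, and that $|\theta_k|\le\zeta$ and $|c_k|\le\zeta$ for all $k$.

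On $\mathcal G$, the environment is admissible. The policy whose label is nearest to $U$ stays within $1/T$ of the peak, so its total shortfall is $o(1)$.

Because $n$ is at least of order $(\ln T)^3$, the variances of $U$, $\theta_k$ and $c_k$ are $O((\ln T)^{-3/2})$. A union bound shows that $\mathbb P(\mathcal G^c)$ decays faster than any power of $T$. The settings are bounded, so the total shortfall against the peak has root mean square $O(T)$. By the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes only $o(1)$ to its expectation.

Some realization in $\mathcal G$ therefore has a shortfall against a policy in $\Pi$ that satisfies the bound (D3). That realization is fixed before the first shot. Letting $\varepsilon\to0$ completes the proof. ∎

## Appendix E: Performance of the Linear Actor

We prove Proposition 4. Write $\|Y\|_A^2=\operatorname{tr}(YAY^{\mathsf T})$. Subject to $Y\phi=v$, this quantity is minimized by $Y=v\phi^{\mathsf T}A^{-1}/(\phi^{\mathsf T}A^{-1}\phi)$, with minimum $|v|^2/(\phi^{\mathsf T}A^{-1}\phi)$.

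Hence $K_t'$ is the projection of $K_t$, in the norm $\|\cdot\|_{A_{t-1}}$, onto the convex set $\{Y:Y\phi_t\in\mathcal C\}$. This set contains $K$, so the projection does not increase the distance to $K$. With $\zeta_t=K\phi_t-m_t$, expanding the square in Eq. (4) gives

$$
\begin{aligned}
\langle g_t,\zeta_t\rangle-\frac\mu2|\zeta_t|^2\le{}&\frac\mu2\Big(\|K_t-K\|_{A_{t-1}}^2-\|K_{t+1}-K\|_{A_t}^2\Big)\\
&+\frac{|g_t|^2}{2\mu}\,\phi_t^{\mathsf T}A_t^{-1}\phi_t .
\end{aligned}
$$

By Eqs. (A1) and (A2), the conditional mean of the left-hand side is at least $r_t-L\rho^2/2$. By Eq. (A3), the conditional mean of $|g_t|^2$ is at most $d^2\sigma_\rho^2/\rho^2$. Finally,

$$
\sum_t\phi_t^{\mathsf T}A_t^{-1}\phi_t=\sum_t\Big(1-\frac{\det A_{t-1}}{\det A_t}\Big)\le\ln\det A_T\le p\ln(1+T/p).
$$

Summing over $t$ and taking expectations proves the claim. ∎

## Data availability

No data were generated for this work.
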